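\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HP}{\mathbb{H}^2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dl}{\mathrm{d}l}
\newcommand{\tPi}{\widetilde{\Pi}}
\newcommand{\cone}[1]{\langle #1\rangle}

\title{Triangulating the admissible cone of a spiked surface\\ by counting preimages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gu\'eritaud and Panda proved that, on a spiked hyperbolic surface with finite arc complex, strip deformations identify that complex with the polytope of weakly admissible deformations, and they described all faces of this polytope. We give a short, self-contained proof. After decorating every spike, we check that the cones spanned by triangulations fit together along their walls, and that one explicit vector lies in only one of them. The topology of the arc complex is not used: that it is a ball or a sphere comes out as a consequence. We also show that the geodesic arcs supporting the strips can be chosen freely in polygons and punctured polygons, but not in crowns.
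\end{abstract}

\section{Introduction}

The hyperbolic metrics on a surface $\Pi$ with boundary, taken up to isotopy, form a manifold $\mathfrak D(\Pi)$. Some of its tangent vectors lengthen all closed geodesics at once. These \emph{admissible} deformations form a convex cone, which governs proper affine actions of free groups on $\R^3$ \cite{GLM}. Thurston \cite{Th} produced such deformations by inserting hyperbolic strips along disjoint arcs. Danciger, Gu\'eritaud and Kassel \cite{DGK} proved that every admissible deformation of a convex cocompact surface arises in this way, from a unique weighted system of arcs.

Suppose now that $\Pi$ has spikes, some of them decorated with horoballs in the manner of Penner \cite{Pe}, and require the distances between horoballs to increase as well. The arc complex is finite for four families of spiked surfaces:
\begin{enumerate}\setlength{\itemsep}{0pt}
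\item ideal polygons,
\item once-punctured ideal polygons,
\item crowns (annuli with all their spikes on one side),
\item spiked M\"obius strips.
\end{enumerate}
For these, Gu\'eritaud and Panda described the closed cone completely.

\begin{theorem}[\cite{GP}]\label{thm:A}
In each of the four families, the weakly admissible deformations form, up to positive scaling, a polytope which strip deformations identify with the arc complex. Its faces correspond, in reverse order of inclusion, to the subsets of $\Pi$ that can be kept rigid.
\end{theorem}

The precise statement is Theorem~\ref{thm:B}. The existing proof is spread over several papers. Panda \cite{P1,P2} showed that the strip map is a covering over the open cone, by studying simplices of codimension $0$, $1$ and $2$ and proving properness. The arc complexes were shown to be balls or spheres by shellings \cite{P3} and collapses \cite{P4,GP}. The map was extended to the boundary in \cite{P3}, and the faces were identified in \cite{GP} by a dimension count resting on these topological results.

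We use none of these results. Each triangulation spans a simplicial cone, and two cones related by a flip lie on opposite sides of their common wall. So all generic admissible vectors lie in the same number of cones. When every spike is decorated, one can write down a vector that visibly lies in just one. This proves existence and uniqueness together, on the closed cone. Undecorated spikes are recovered by passing to a link, and the faces are read off from the lengths that remain constant.

Several ideas are borrowed. The maximum principle for longitudinal motion in Lemma~\ref{lem:indep}, and the method of checking a flip for one convenient choice of strips in Lemma~\ref{lem:flip}, come from \cite{DGK} and were adapted to spikes in \cite{P1,P2}; we carry them out with quadratic polynomials. The red and blue model of Section~\ref{sec:tri} is that of \cite{P3,GP}. Recognizing a triangulation from its walls and one point covered once is a standard device \cite[\S4.5]{DRS}, which we reprove. Rigid convex hulls appear in \cite{GP}, and earlier in the study of expansive motions of planar points \cite{RSS}. What we add is the reduction to full decoration, the vector of Lemma~\ref{lem:once}, the argument for the faces, and the discussion of crossing arcs.

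That discussion concerns a convention. The strip map depends on geodesic representatives of the arcs, and \cite{GP} leaves their choice implicit. We follow \cite{DGK}, where the representatives, extended beyond the boundary, have no unnecessary crossings. For the first two families we show that any choice works. For crowns the theorem is false without some such convention.

\subsection*{Plan of the paper}
Section~\ref{sec:defs} contains the definitions. In Section~\ref{sec:main} we state the main result and deduce it from a proposition on fully decorated surfaces, which is proved in Section~\ref{sec:full}. Section~\ref{sec:conv} deals with uniform lengthening and with arbitrary representatives in polygons. Appendix~\ref{sec:app} gives the counterexample in a crown.

\section{Definitions}\label{sec:defs}

\subsection{Notation}

Throughout, $\Pi$ belongs to one of the four families, has $n$ spikes of which $r$ are decorated, and carries a metric $m$, horoballs included. The space $T=\mathrm T_m\mathfrak D(\Pi)$ has dimension
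\[ N=n+r-3,\qquad n+r-1,\qquad n+r,\qquad n+r \]
in the respective families. An \emph{edge} is a noncompact boundary component. We write $c$ for the boundary loop of a crown or the core geodesic of a M\"obius strip.

The universal cover $\tPi$ is a convex subset of $\HP$, with trivial or cyclic deck group $\Gamma$. Each boundary line $b$ of $\tPi$ cuts off an open interval $J_b$ of $\partial\HP$, on the side away from $\tPi$. A vector of $T$ is determined by the velocities of the spikes and horoballs of $\tPi$, and it is zero when these all come from one Killing field.

In the upper half-plane, Killing fields are real polynomials $K=k_0+k_1z+k_2z^2$. Those preserving a horoball centred at $v$ are the multiples of $(z-v)^2$, or of $1$ if $v=\infty$. We call them \emph{parabolic at $v$}. The component of $K$ along the geodesic from $a$ to $a'$ is constant, equal to
\begin{equation}\label{eq:mu}
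\mu_{aa'}(K)=\frac{2k_0+(a+a')k_1+2aa'k_2}{a'-a},\qquad\text{with }\ \mu_{0\infty}(K)=k_1 .
\end{equation}

\subsection{Admissible deformations}

A \emph{horoball connection} is a geodesic of $\Pi$, possibly an edge, with both ends at decorated spikes. Its length is measured between the horoballs. Let $\HH$ consist of the horoball connections, together with $c$ when it exists. Each $\beta\in\HH$ has a length function $l_\beta$, and $\dl_\beta\neq0$. The cone of \emph{weakly admissible} deformations is
\[ C=\{u\in T \mid \dl_\beta(u)\ge0 \text{ for all }\beta\in\HH\}. \]
This is the cone $\overline{\Lambda(m)}$ of \cite{GP}; see Section~\ref{sec:uniform}. Let $C_0\supset C$ be the cone defined by the \emph{simple} elements of $\HH$ only, of which there are finitely many. For a cone $F\subset T$, we write $F^+$ for the image of $F\smallsetminus\{0\}$ in the sphere of rays. The faces of $C^+$ are the sets $F^+$, for $F$ a face of $C$.

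\subsection{Arc complexes}

An \emph{arc} is an embedded geodesic of one of two kinds: a segment with both ends on $\partial\Pi$ that does not merely cut off one undecorated spike, or a ray from $\partial\Pi$ to a decorated spike. The \emph{arc complex} $\A(\Pi)$ has the isotopy classes of arcs as vertices, and the sets of pairwise disjoint classes as simplices. We count the empty set as a simplex. A \emph{weighted system} is a family $x=(x_\alpha)$ of nonnegative numbers whose support is a simplex. The \emph{tiles} of a simplex are the components of the complement of its arcs, in $\Pi$ or in $\tPi$.

Whether an arc meets a given $\beta\in\HH$ depends only on its class. Ending on $\beta$ counts as meeting it, while sharing a spike does not.

\subsection{Strip deformations}\label{sec:strip}

The \emph{line} of a lifted arc is the complete geodesic containing it. Each of its ends is a decorated spike or lies in some $J_b$. Choose coordinates in which the line is $(0,\infty)$. A \emph{strip field} pointing to the side $\operatorname{Re}z>0$ is a Killing field
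\begin{equation}\label{eq:q}
q=\lambda-\lambda'z^2 ,
\end{equation}
where $\lambda=0$ if the end $0$ is a spike and $\lambda>0$ otherwise, and likewise for $\lambda'$ and the end $\infty$. Then $-q$ points to the other side. The field $q$ is orthogonal to the line, and is the velocity of one side relative to the other when a strip is inserted. For a segment the strip is narrowest at $i\sqrt{\lambda/\lambda'}$, its \emph{waist}, which we allow to be anywhere on the line. For a ray the strip is parabolic.

Carry $q$ to all lifts of the arc $\alpha$ by $\Gamma$. The \emph{strip deformation} $f(\alpha)\in T$ moves each spike of $\tPi$, with its horoball, by the sum of the fields of the finitely many lifts that separate it from a base point, each pointing towards the spike.

The derivative $\dl_\beta(f(\alpha))$ is the sum of the components along a lift $\tilde\beta$ of the strip fields of the lines that it crosses, each pointing forwards. For a horoball connection this is immediate. For $c$ one sums over a period \cite[\S2.1]{DGK}. By \eqref{eq:mu}, $\mu_{aa'}(q)>0$ whenever $a<0<a'$. Therefore
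\begin{equation}\label{eq:sign}
\dl_\beta(f(\alpha))\ge0,\quad\text{with equality if and only if $\alpha$ misses $\beta$.}
\end{equation}
Embeddedness plays no role here. Any line running through $\tPi$ from an interval $J_b$ to another such interval, or to a decorated spike, defines in the same way a vector of $C$ satisfying \eqref{eq:sign}.

\begin{definition}
A \emph{template} is a choice of representative and strip field for each class of arcs. It is \emph{non-crossing} if, for each boundary line $b$, no two lines with an end in $J_b$ cross in $\HP$. They may share an ideal point.
\end{definition}

The minimally intersecting representatives of \cite[\S1.2]{DGK} are non-crossing. In a non-crossing template, disjoint classes have disjoint lines.

The lifted arcs ending on $b$ are linearly ordered by their other ends, and the condition says that their endpoints in $J_b$ are weakly monotone in this order. Identify the intervals $J_b$ with $\R$, equivariantly, so that $\Gamma$ acts on $J_{\tilde c}$ by translations in a crown. The condition is then convex, so \emph{non-crossing templates form a connected set}. Moreover a non-crossing choice for some of the arcs extends to all of them, by monotone interpolation.

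Given a template, put $f(x)=\sum x_\alpha f(\alpha)$ for a weighted system $x$. The \emph{strip map}, also written $f$, sends a point $x\in\A(\Pi)$ to the ray of $f(x)$.

\section{Main result}\label{sec:main}

\subsection{Spread subsets}

\begin{definition}[\cite{GP}]
A closed subset $P\subset\Pi$ is \emph{spread} if
\begin{itemize}\setlength{\itemsep}{0pt}
\item each component of $P$ is a simple element of $\HH$, or a subsurface with geodesic boundary whose spikes are decorated spikes of $\Pi$;
\item each component of $\Pi\smallsetminus P$ meets $\partial\Pi$.
\end{itemize}
The arcs disjoint from $P$ span a subcomplex $\A(\Pi,P)$ of $\A(\Pi)$.
\end{definition}

Both the frontier of $P$ and the set $P\cap\partial\Pi$ are unions of elements of $\HH$. Unlike \cite{GP}, we allow $P=\varnothing$, and also $P=\Pi$ when $r=n$. They account for the two improper faces, $C^+$ and the empty set.

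\subsection{Statements}

\begin{theorem}\label{thm:B}
Let $\Pi$ belong to one of the four families, with any decorations and any metric. Fix a template, non-crossing if $\Pi$ is a crown or a M\"obius strip.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item $C^+$ is a finite spherical polytope, and the strip map is a homeomorphism $\A(\Pi)\to C^+$.
\item The faces of $C^+$ are exactly the sets $f(\A(\Pi,P))$, for $P$ spread.
\item For spread subsets $P$ and $P'$, we have $\A(\Pi,P)\subset\A(\Pi,P')$ if and only if $P\supset P'$. The same holds for strict inclusions.
\end{enumerate}
\end{theorem}

Until Section~\ref{sec:free}, all templates are non-crossing. The theorem rests on the following special case.

\begin{proposition}\label{prop:full}
If $r=n$, every vector of $C_0$ equals $f(x)$ for exactly one weighted system $x$.
\end{proposition}

\begin{remark}
By Theorem~\ref{thm:B}, each nonempty $\A(\Pi,P)$ triangulates a convex spherical polytope. It is therefore a sphere if the corresponding face of $C$ is a linear subspace, and a ball otherwise.
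\end{remark}

\subsection{Proof of Theorem~\ref{thm:B} assuming Proposition~\ref{prop:full}}

\paragraph{Step 1: undecorated spikes.}
Let $E$ be the set of undecorated spikes. Decorate them to obtain a surface $\widehat\Pi$, with a forgetful map $\pi:\widehat T\to T$. The new arcs are the rays to $E$ and, for each $v\in E$, the \emph{ear} $\epsilon_v$ cutting off $v$. This ear is disjoint from exactly those arcs that do not end at $v$. Extend the template, giving $\epsilon_v$ a strip field that vanishes at $v$. Then $\hat f(\epsilon_v)$ only shrinks the horoball at $v$, so these vectors span $\ker\pi$. For the old arcs, $\pi\hat f(\alpha)=f(\alpha)$.

Let $u\in C_0$, choose $\hat u\in\pi^{-1}(u)$, and put $s=\sum_{v\in E}\hat f(\epsilon_v)$. The vector $s$ lengthens the connections with an end in $E$ and preserves the other lengths. So $s+\delta\hat u\in\widehat C_0$ for small $\delta>0$, and by Proposition~\ref{prop:full} it lies in the cone spanned by some simplex. These cones are closed and finite in number, so for small $\delta$ that cone contains $s$. By uniqueness the simplex contains every $\epsilon_v$, and hence no ray to $E$. Applying $\pi$ shows that $u=f(x)$ for a weighted system $x$ of $\Pi$.

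If $f(x)=f(x')$, then $\hat f(x)-\hat f(x')\in\ker\pi$. Adding suitable nonnegative weights on the $\epsilon_v$ to $x$ and $x'$ gives two weighted systems of $\widehat\Pi$ with the same image. Hence $x=x'$.

Since $f(x)\in C$ by \eqref{eq:sign}, it follows that $C=C_0$, which is polyhedral. The strip map is a continuous bijection from the compact space $\A(\Pi)$ to $C^+$. This proves~(1).

\paragraph{Step 2: spread subsets give faces.}
For $P$ spread, consider the face
\[ F_P=\{u\in C\mid \dl_\beta(u)=0\text{ for all $\beta\in\HH$ contained in }P\}. \]
An arc meeting $P$ meets one of these $\beta$: it either meets the frontier of $P$, or lies in $P$ and ends on $P\cap\partial\Pi$. By \eqref{eq:sign} and Step~1, we get $F_P^+=f(\A(\Pi,P))$.

\paragraph{Step 3: every face arises.}
Let $F$ be a face of $C$, with $f(x)$ in its relative interior. Cut $\tPi$ along the lifts of the support of $x$. For each tile $\tau$, let $H_\tau$ be the closed convex hull in $\HP$ of the decorated spikes of $\tau$, together with $\tilde c$ if $\tilde c\subset\tau$. This hull lies in $\tau$. It is empty, or a lift of an element of $\HH$, or a region bounded by such lifts. The hulls are disjoint and are permuted by $\Gamma$, so they project to the components of a closed set $P$ satisfying the first condition of spreadness.

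For the second condition, take a point of $\tau\smallsetminus H_\tau$. An open set of rays from this point miss the convex set $H_\tau$, and all but countably many rays leave $\tPi$. Follow a ray with both properties until it meets $\partial\tPi$ or an arc. The arcs miss all the hulls and lead to $\partial\tPi$. So $P$ is spread.

By construction, $\beta\in\HH$ lies in $P$ exactly when it misses the support of $x$. By \eqref{eq:sign} this means $\dl_\beta(f(x))=0$, that is, $\dl_\beta$ vanishes on $F$. A face of a polyhedral cone is cut out by the defining inequalities that are tight on it, so $F=F_P$. This proves~(2).

\paragraph{Step 4: inclusions.}
If $P\supset P'$, then $\A(\Pi,P)\subset\A(\Pi,P')$. Suppose instead that $P'$ meets a component $U$ of $\Pi\smallsetminus P$. Then $U$ meets some $\beta\in\HH$ contained in $P'$: it either meets the frontier of $P'$, or lies in $P'$ and meets $\partial\Pi$.

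Lift $U$ to a convex region $\widetilde U$ meeting a lift $\tilde\beta$. It contains a boundary line $b$ of $\tPi$; take $b=\tilde\beta$ if $\beta\subset\partial\Pi$. Let $I$ be the open interval of $\partial\HP$ bounded by the ends of $\tilde\beta$ and disjoint from $J_b$. The region $\widetilde U$ enters the half-plane facing $I$ but does not contain it. So some side $g$ of $\widetilde U$ has an end in $I$. There are three cases.
\begin{itemize}\setlength{\itemsep}{0pt}
\item If $g$ is a boundary line of $\tPi$ contained in $\widetilde U$, then $J_g\subset I$. Draw a line from $J_b$ to $J_g$.
\item If $g$ lifts a horoball connection of $P$, that end is a decorated spike. Draw a line from $J_b$ to it.
\item If $g=\tilde c$ and $c\subset P$, the squares in $\Gamma$ preserve $\widetilde U$. The translates of $b$ under them accumulate at both ends of $\tilde c$, so one of them falls under the first case.
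\end{itemize}
The line crosses $\tilde\beta$ and misses the preimage of $P$. By \eqref{eq:sign}, its strip deformation lies in $F_P\smallsetminus F_{P'}$. Step~2 gives $\A(\Pi,P)\not\subset\A(\Pi,P')$. The statement on strict inclusions follows formally. \qed

\section{Fully decorated surfaces}\label{sec:full}

We now assume $r=n$ and prove Proposition~\ref{prop:full}. For a simplex $\sigma$, let $\cone\sigma\subset C_0$ be the cone of nonnegative combinations of the $f(\alpha)$, $\alpha\in\sigma$.

\subsection{Triangulations}\label{sec:tri}

Add a red vertex at each spike and mark a blue vertex on each edge. In a crown, collapse $c$ to one more blue vertex. We obtain a disk, punctured disk or M\"obius strip $S$, with $2n$ boundary vertices of alternating colours.

A \emph{diagonal} is an essential simple arc of $S$ between vertices, not isotopic to a boundary segment. The arcs of $\Pi$ correspond to the diagonals with at least one blue end, and the simple horoball connections to those with two red ends. Meeting in $\Pi$ corresponds to crossing in $S$. A \emph{triangulation} cuts $S$ into triangles and, if there is a cusp, one punctured monogon. By an Euler characteristic count it has $N$ diagonals. A \emph{wall} is a simplex with $N-1$ vertices.

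\begin{lemma}\label{lem:tri}
Every maximal simplex is a triangulation. For every wall $\sigma$, one of the following holds:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] some simple $\beta\in\HH$ misses all arcs of $\sigma$;
\item[(b)] $\sigma$ lies in exactly two maximal simplices, obtained by adding one or the other diagonal of a tile which is a quadrilateral or a punctured digon.
\end{enumerate}
\end{lemma}

\begin{proof}
Every side of a tile has a blue end, so every tile has a blue corner. Unless the tile is a triangle or a punctured monogon, some diagonal of the tile starts at that corner. This proves the first claim.

Now erase one diagonal from a triangulation. If it had the same triangle on both sides, the new tile is a monogon around the vertex $c$ or a M\"obius strip, and (a) holds with $\beta=c$. Otherwise the new tile is a quadrilateral or a punctured digon, and has exactly one other diagonal. If both ends of that diagonal are red we have (a), and if not we have (b).
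\end{proof}

\subsection{Independence}

\begin{lemma}\label{lem:indep}
For each maximal simplex $\Delta$, the vectors $f(\alpha)$, $\alpha\in\Delta$, form a basis of $T$.
\end{lemma}

\begin{proof}
There are $N$ of them. Suppose that $\sum x_\alpha f(\alpha)=0$ with $x_\alpha\in\R$. Assign Killing fields $K_\tau$ to the tiles of $\tPi$, so that they jump by $x_\alpha q$ across each lift of $\alpha$, where $q$ is the strip field of that lift. Since the deformation is zero, we can subtract a common field and assume that $K_\tau$ is parabolic at every red corner of $\tau$. For $\gamma\in\Gamma$, the field $K_{\gamma\tau}-\gamma_*K_\tau$ is independent of $\tau$ and fixes every spike. So it vanishes, and the assignment is equivariant. In particular, the field of a tile containing the cusp is parabolic at the cusp.

Call an arc \emph{blue} if both its ends are blue. Every tile has a blue arc as a side. A tile with no red corner and no cusp is a triangle bounded by three blue arcs.

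A strip field is orthogonal to its line. So the two tiles adjacent to a lifted arc have the same component along it. Let $M$ be the largest absolute value of these components over the lifts of blue arcs; it exists by equivariance. Take a lift of a blue arc $\alpha$ where $M$ is attained. Choose coordinates so that its line is $(0,\infty)$ and the tile on the right has field $K=k_0+Mz+k_2z^2$. We claim that
\begin{equation}\label{eq:claim}
k_0\le0\quad\text{and}\quad k_2\le0 .
\end{equation}
If the tile has a red corner or a cusp, then $K=k(z-v)^2$ with $0<v<\infty$. Here $M=-2kv$ forces $k\le0$, which gives \eqref{eq:claim}. Otherwise, because the template is non-crossing, the other two sides have lines $(a_1,a_2)$ and $(a_3,a_4)$ with $0\le a_1<a_2\le a_3<a_4\le\infty$. By \eqref{eq:mu}, the bounds $\mu_{a_1a_2}(K)\le M$ and $\mu_{a_3a_4}(K)\ge-M$ read
\[ k_0+Ma_1+k_2a_1a_2\le0,\qquad k_0/a_4+M+k_2a_3\ge0 . \]
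If $k_0>0$, the first forces $a_1>0$ and $k_2<0$, and then
\[ 0\ \ge\ k_0/a_1+M+k_2a_2\ >\ k_0/a_4+M+k_2a_3\ \ge\ 0, \]
which is absurd. Applying $z\mapsto1/\bar z$ to $-K$ exchanges $k_0$ and $k_2$, so \eqref{eq:claim} follows.

By the reflection $z\mapsto-\bar z$, the field $K'=k_0'+Mz+k_2'z^2$ of the left tile has $k_0',k_2'\ge0$. Thus both coefficients of $K-K'=x_\alpha(\lambda-\lambda'z^2)$ are at most $0$. As $\lambda,\lambda'>0$, we get $x_\alpha=0$ and $K=K'=Mz$. So wherever $M$ is attained, both adjacent fields are translations of speed $M$ along the line.

Suppose $M>0$. Then $K$ is not parabolic, so the right tile is a triangle as above, and $\mu_{a_1a_2}(K)=M(a_2+a_1)/(a_2-a_1)\ge M$. Hence $M$ is attained on $(a_1,a_2)$ too, and $K$ translates along two different lines, which is impossible. So $M=0$. It is then attained on every blue arc, so all the $K_\tau$ vanish, and so do all the $x_\alpha$.
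\end{proof}

\subsection{Flips}

\begin{lemma}\label{lem:flip}
In case (b) of Lemma~\ref{lem:tri}, let $\alpha,\alpha'$ be the two diagonals. Then $f(\alpha)$ and $f(\alpha')$ lie on opposite sides of the hyperplane spanned by $\cone\sigma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:indep}, neither vector lies on the hyperplane, for any template. Since templates form a connected set, it suffices to find one for which $f(\alpha)+f(\alpha')$ lies on it. Choose equivariantly a point of $J_b$ for each lifted edge $b$, and let all lines crossing $b$ end at that point. In a crown, take the arcs ending on $c$ orthogonal to $c$. These lines are non-crossing, and it remains to choose the fields.

\emph{Quadrilateral.} Lift it, and take coordinates in which its corners, which are spikes or chosen points, are $a_1<a_2<a_3<a_4$. Put $p_i=(z-a_i)^2$. If one corner is the boundary line $\tilde c$, arrange instead that $\tilde c=(0,\infty)$ and $0<a_1<a_2<a_3$, and put $p_4=z$. In both cases, the fields orthogonal to the line joining corners $i$ and $j$ are the combinations of $p_i$ and $p_j$. The two diagonals cross at a point of $\HP$. A rotation about this point is orthogonal to both, and is, up to sign, a positive polynomial. Its coefficients on $p_1,p_3$ and on $p_2,p_4$ are thus positive, as one sees by evaluating at the zeros of the $p_i$. After rescaling the $p_i$ by positive factors,
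\[ p_1+p_3=p_2+p_4 . \]
At most one corner is red, since no side or diagonal has two red ends. So we can choose numbers $t_i$, zero at a red corner and positive at the blue ones, with $t_1+t_3=t_2+t_4$. Set $q_{ij}=t_ip_j-t_jp_i$. This is a strip field for the line from $i$ to $j$. It points to the side containing the ideal interval that runs positively from $i$ to $j$. The two relations give, with indices modulo $4$,
\begin{equation}\label{eq:flip}
q_{i,i+2}=q_{i,i+1}+q_{i,i+3}.
\end{equation}
Give weight $1$ to the diagonals and $-1$ to the sides. To pass from the region beyond one side to the region beyond the next, one crosses the three lines at their common corner, all in the same direction. By \eqref{eq:flip} the jumps cancel. So the four regions, and with them all the horoballs, move by the same field.

Summing over $\Gamma$, we find that $f(\alpha)+f(\alpha')$ is the sum of the strip deformations along the four sides. A side that is a boundary segment of $S$ has no spike beyond it, and contributes zero. The other sides are arcs of $\sigma$. If an arc occurs twice, we give it the sum of its two fields, which is again a strip field.

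\emph{Punctured digon.} Both corners are blue. Put the cusp at $\infty$, with $\Gamma$ generated by $z\mapsto z+1$. The corners lift to an increasing sequence $(a_k)$ with $a_{k+2}=a_k+1$. The diagonals lift to the lines $(a_k,a_{k+2})$, and the two sides, which are arcs of $\sigma$, to the lines $(a_k,a_{k+1})$. Give each line $(a,a')$ the strip field $a+a'-2z$, which points away from the cusp. On the spikes between $a_k$ and $a_{k+1}$, the deformation $f(\alpha)+f(\alpha')$ acts by
\[ (a_{k-1}+a_{k+1}-2z)+(a_k+a_{k+2}-2z)=2(a_k+a_{k+1}-2z). \]
So it is twice the sum of the strip deformations along the two sides.
\end{proof}

\subsection{A vector covered once}

\begin{lemma}\label{lem:once}
Some vector lies in $\cone\Delta$ for exactly one maximal simplex $\Delta$.
\end{lemma}

\begin{proof}
Fix a blue vertex $b$ of $S$, taking $b=c$ in a crown. Let $\rho$ be a maximal family of disjoint diagonals from $b$ to red vertices. Each tile of $\rho$ has a corner at $b$, and its corners alternate in colour. By maximality it is a quadrilateral or a punctured digon, since any other tile would contain a further diagonal from $b$ to a red corner. So each tile has exactly two diagonals, one with red ends and one with blue ends. In particular, $\rho$ lies in only one maximal simplex.

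Cut $S$ along the red diagonals. The tiles split into triangles with one blue corner, and possibly a punctured monogon with a red corner. The triangles remain glued only along $\rho$. So each piece is that monogon, or a fan of triangles around its only blue vertex. The diagonals of a fan that have a blue end are its spokes. Hence the only arcs missing all the red diagonals are those of $\rho$.

Let $y=\sum_{\alpha\in\rho}f(\alpha)$, and suppose that $y=f(x)$ for a weighted system $x$. The vector $y$ lengthens no red diagonal, so by \eqref{eq:sign} the support of $x$ lies in $\rho$. By Lemma~\ref{lem:indep} it equals $\rho$. Thus $y\in\cone\Delta$ if and only if $\Delta\supset\rho$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:full}}

By Lemma~\ref{lem:indep}, the cone $C_0$ has nonempty interior. Call a vector \emph{generic} if it lies in this interior and on no hyperplane spanned by the cone of a wall. Generic vectors are dense in $C_0$.

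Let $x$ be a weighted system with support $\rho$. Let $B$ be an open ball around $f(x)$ that meets only those cones $\cone\sigma$ which contain $f(x)$. For $u\in B$, let $d_\rho(u)$ be the number of maximal simplices $\Delta\supset\rho$ with $u\in\cone\Delta$. We claim that
\begin{equation}\label{eq:count}
\text{$d_\rho$ is a positive constant on the generic vectors of $B$.}
\end{equation}
It is positive somewhere, because $B$ meets the interior of $\cone\Delta$ for any maximal $\Delta\supset\rho$. Join two generic vectors by a path in the convex open set $B\cap\operatorname{int}C_0$, transverse to the cones of walls and avoiding the cones of smaller simplices. Suppose that the path enters or leaves $\cone\Delta$, with $\Delta\supset\rho$, through the cone of a wall $\sigma\subset\Delta$. Then $f(x)\in\cone\sigma$, so $\sigma\supset\rho$ by Lemma~\ref{lem:indep}. Case (a) of Lemma~\ref{lem:tri} cannot occur, because $\cone\sigma$ would lie in $\ker\dl_\beta$, which misses the interior of $C_0$. So $\sigma$ lies in exactly one other maximal simplex. That simplex contains $\rho$, and by Lemma~\ref{lem:flip} its cone is on the other side. Entries and exits thus cancel in pairs, which proves \eqref{eq:count}.

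First take $x=0$ and $B=T$. All generic vectors lie in the same positive number of maximal cones. Looking near the vector of Lemma~\ref{lem:once}, we see that this number is $1$. The cones are closed, so they cover $C_0$. This proves existence.

Now suppose that $f(x)=f(x')$. By \eqref{eq:count}, a generic vector near this point lies in $\cone\Delta$ for some $\Delta$ containing the support of $x$, and in $\cone{\Delta'}$ for some $\Delta'$ containing the support of $x'$. It lies in only one maximal cone, so $\Delta=\Delta'$. Lemma~\ref{lem:indep} gives $x=x'$. \qed

\section{On the conventions}\label{sec:conv}

\subsection{Uniform lengthening}\label{sec:uniform}

In \cite{GP} the lengths $l_\beta$ are positive, and $\Lambda(m)$ is the set of $u$ with $\inf_\beta\dl_\beta(u)/l_\beta>0$. Clearly $\Lambda(m)\subset C$. The cone $C$ contains $\pi(\widehat C)$, so it has nonempty interior, on which every $\dl_\beta$ is positive. To get $\overline{\Lambda(m)}=C$, it suffices to check that this positivity is uniform.

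In a polygon, $\HH$ is finite. In a crown or M\"obius strip, let $\gamma$ generate $\Gamma$. The connections fall into finitely many families, each joining a spike $v$ to the spikes $\gamma^kw$, $k\in\mathbb Z$. Their lengths are $|k|\,l_c$ plus a term that stays bounded together with its differential. So the ratios tend to $\dl_c(u)/l_c>0$.

In a punctured polygon, the connection from $v$ to $\gamma^kv$ has length $2\log|k|$ plus a term independent of $k$, so no deformation lengthens all of them uniformly. There, admissibility has to be read as $\dl_\beta(u)>0$, as in \cite{P1}, and the closure of the admissible cone is again $C$.

\subsection{Arbitrary templates in polygons}\label{sec:free}

To complete Theorem~\ref{thm:B}, let $\Pi$ be a polygon or a punctured polygon, and allow the lines to end anywhere in the intervals $J_b$. Such templates form a connected set and extend to $\widehat\Pi$. In Step~3 the tiles can be drawn with any disjoint representatives. The non-crossing condition was otherwise used only in Lemma~\ref{lem:indep}, so we need only reprove that lemma, for $r=n$.

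\begin{proof}[Proof of Lemma~\ref{lem:indep} for these templates]
Suppose that $\sum_{\alpha\in\sigma}x_\alpha f(\alpha)=0$, with $\sigma\ne\varnothing$ and all $x_\alpha\neq0$. Give each arc the sign of its weight. By \eqref{eq:sign}, a horoball connection that meets $\sigma$ must meet arcs of both signs.

Draw $\sigma$ with disjoint representatives. Consider a lifted arc $\tilde\alpha$ and a side of it not containing the cusp. An \emph{anchor} is a spike on that side, not an end of $\tilde\alpha$, such that all lifts separating it from $\tilde\alpha$ have the sign of $\tilde\alpha$. We show that an anchor exists, by induction on the number of lifts on that side.

Let $\tau$ be the adjacent tile. A red corner of $\tau$ that is not an end of $\tilde\alpha$ is an anchor. If another arc bounding $\tau$ has the sign of $\tilde\alpha$, its anchor beyond $\tau$ serves. In the remaining case the other arcs bounding $\tau$ all have the same sign. If there are at least two, join two of their anchors. If not, $\tau$ is a triangle bounded by $\tilde\alpha$, a boundary segment at the red end $v$ of $\tilde\alpha$, and an arc opposite $v$; join $v$ to the anchor of that arc. Either way we obtain a connection meeting arcs of one sign only, so this case does not occur.

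In a polygon, now join the anchors on the two sides of one arc. In a punctured polygon, take a lift bounding the tile of the cusp, and join its anchor $w$ to $\gamma w$. This connection meets arcs of one sign only, a contradiction.
\end{proof}

\appendix
\section{A counterexample in the decorated 2-crown}\label{sec:app}

We construct four disjoint arcs in a crown, with waists inside the surface, whose strip deformations are linearly dependent. The strip map is then not injective. So Theorem~\ref{thm:B} fails for arbitrary representatives, and it is not enough to make them disjoint within $\Pi$.

Let $h(z)=2z$ and $\Gamma=\langle h^2\rangle$. Put spikes at the points $2^j$, with horoballs permuted by $h$. For $1<\varrho<2$, the lines $|z|=2^j\varrho$ project to two arcs from the edges to $c$. Give them the strip fields $h_*^jq$, where $q=q_0+q_1z+q_2z^2$ points outwards. The equation $K+h_*K=q$ has the solution
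\[ K=\tfrac13q_0+\tfrac12q_1z+\tfrac23q_2z^2 . \]
Let $\varrho\to1$, with the waist inside $\Pi$ and tending to the spike $1$. After scaling, $q\to-(z-1)^2$. So $K\to-\frac13(z-1)(2z-1)$, which has a simple zero at that spike.

Send the spike to $\infty$ and its edges to $\operatorname{Re}z=\pm1$. Up to a factor and an additive constant, $K$ becomes $z+\eta z^2$, where $\eta\to0$. Fix $\varrho$ and $q$ so that $|\eta|<1/4$. By \eqref{eq:mu}, the field $z+\eta(z^2-R^2)$ is a strip field, with waist $iR$, for the line
\[ |z|^2-4\eta R^2\operatorname{Re}z=R^2 . \]
For $|\operatorname{Re}z|\le1$, this line satisfies $|z|^2\ge(1-4|\eta|)R^2$. So for large $R$ it defines an ear, deep in the spike and disjoint in $\Pi$ from the first two arcs. Carry it by $h$ to the other spikes.

Give the field $(-1)^jh_*^jK$ to the tile that borders the ear at $2^j$ and does not contain that spike. Across the lines $|z|=2^j\varrho$, these fields jump by $\mp h_*^jq$. Each of them differs from a multiple of the strip field of its ear by a field parabolic at the spike. We have thus found a combination of the four strip deformations, with weights $1$ and $-1$ on the first two arcs, that moves no horoball. It is therefore zero.

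\end{document}
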